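\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\BBI}{\mathrm{BBI}}
\newcommand{\CBI}{\mathrm{CBI}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\mtrue}{\top^{*}}
\newcommand{\mfalse}{\bot^{\!*}}
\newcommand{\mneg}{\mathord{\sim}}
\newcommand{\mor}{\mathbin{\overset{*}{\vee}}}
\newcommand{\wand}{\mathbin{-\!\!*}}
\newcommand{\sept}{\mathbin{-\!\!\bullet}}
\newcommand{\inv}{\mathord{-}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\Ram}{\mathrm{Ram}}

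\title{Classical BI over Partial Functional Models:\\ Completeness and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brotherston and Calcagno proved their display calculus for Classical BI ($\CBI$) complete for relational models, and showed that it is incomplete once composition is required to be a partial function. We close this gap. Adding one rule with an eigenvariable condition, and no nominals or labels, yields a calculus that is complete for partial functional models and eliminates cut. One further structural rule gives the same result for Abelian groups, for total models, or for effect algebras. The proof rests on a representation theorem, which also yields a finite Hilbert system for Boolean BI over separation algebras. We then show that the usual kinds of rule cannot achieve this. None of these logics can be axiomatised with boundedly many variables or by canonical formulas, and no set of structural rules in Belnap's format, finite or infinite, makes the $\CBI$ display calculus complete for any of the four classes.
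\end{abstract}

\section{Introduction}

Bunched logics~\cite{OP99} combine additive and multiplicative connectives, and their formulas are read as statements about resources. Boolean BI ($\BBI$) is the propositional core of separation logic. Classical BI ($\CBI$), introduced by Brotherston and Calcagno~\cite{BC10}, adds a multiplicative negation, interpreted by giving each resource a dual. The main theorem of~\cite{BC10} is that a display calculus $\DL_\CBI$, which enjoys cut-elimination, is complete for $\CBI$-models.

In these models composition is a relation: two resources may combine in several ways. In the motivating examples, such as money, languages, permissions and generalised heaps, they combine in at most one way. The difference is visible to the logic. The calculus $\DL_\CBI$ is incomplete for partial functional models~\cite[Prop.~2.10]{BC10}, and the same is true of the standard calculi for $\BBI$~\cite{LG10}. Later work recovered completeness by naming individual resources, either with labels in proofs~\cite{Lar16,HCGT18,DP18,Doc19} or with nominals in formulas~\cite{BV14}. We show that the completeness theorem extends to partial functional models in the original language, and we show that this cannot be done with the usual kinds of axiom and rule.

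\paragraph{\em Proof-theoretic perspective:}
Written for formulas, the missing principle is
\begin{equation}\label{eq:fun}
\frac{(A\wedge P)*(B\wedge(P\wand C))\vdash Z}{(A*B)\wedge C\vdash Z}
\qquad\text{($P$ not in the conclusion).}
\end{equation}
In Section~\ref{sec:calculus} we add a structural form of this rule to $\DL_\CBI$. Our main result, Theorem~\ref{thm:complete}, is that the resulting calculus is complete, without cut, for partial functional models. The same holds for total models, Abelian groups and effect algebras after adding one structural rule in each case.

\paragraph{\em Model-theoretic perspective:}
Rule~\eqref{eq:fun} does not say that $P$ denotes a single resource. It only allows two sets to be shrunk until their product lies in one prescribed set. In Section~\ref{sec:completeness} we show that this is enough: every countable algebra of sets with this property embeds in the powerset of a partial functional model. That model can be taken to be the product of an orthoalgebra and an Abelian group. The same theorem gives a finite Hilbert system for $\BBI$ over separation algebras.

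\paragraph{\em Optimality:}
One would prefer an extension of $\DL_\CBI$ by ordinary axioms, or by structural rules of Belnap's kind. In Section~\ref{sec:limits} we prove that finitely many axioms never suffice, and that even infinitely many canonical axioms or structural rules do not. This holds for every class of partial functional models that contains either the integers or the fractional permissions. Section~\ref{sec:related} discusses related work, and the appendix proves cut-elimination.

\section{Frame semantics and functional models}\label{sec:models}

We recall the semantics of~\cite{BC10} and fix the classes of model that concern us.

\begin{defn}[Models]
A \emph{$\BBI$-model} is a tuple $\langle R,\circ,e\rangle$ where $\circ:R\times R\to\mathcal P(R)$, extended pointwise to sets, is commutative and associative, and $r\circ e=\{r\}$ for all $r$. A \emph{$\CBI$-model} $\langle R,\circ,e,\inv,\infty\rangle$ has in addition $\infty\in R$ and $\inv:R\to R$ such that $\inv x$ is the only $y$ with $\infty\in x\circ y$. A model is \emph{(partial) functional} if each $x\circ y$ has at most one element, and we then treat $\circ$ as a partial function.
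\end{defn}

In every $\CBI$-model we have $\inv\inv x=x$ and $\inv e=\infty$, and $z\in x\circ y$ iff $\inv y\in x\circ\inv z$~\cite[Prop.~2.3]{BC10}. In particular, functional $\CBI$-models are cancellative. For $a,c\subseteq R$ we put
\[a\sept c=\{y\mid a\circ y\text{ meets }c\}.\]
In a $\CBI$-model $a\sept c=\inv(a\circ\inv c)$, and $\infty\in a\circ b$ iff $a$ meets $\inv b$.

\begin{defn}[Formulas and validity]
$\BBI$-formulas are built from propositional variables by the Boolean connectives and $\mtrue,*,\wand$. $\CBI$-formulas may also use $\mneg,\mfalse,\mor$. An environment $\rho$ assigns subsets of $R$ to the variables. It determines a set $\den F\subseteq R$ for each formula, with the Boolean connectives read as usual and
\begin{gather*}
\den{\mtrue}=\{e\},\qquad \den{F*G}=\den F\circ\den G,\\
\den{F\wand G}=\{r\mid r\circ\den F\subseteq\den G\},\qquad \den{\mneg F}=R\setminus\inv\den F .
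\end{gather*}
The formulas $\mfalse$ and $F\mor G$ are interpreted as $\mneg\mtrue$ and $\mneg(\mneg F*\mneg G)$. We say that $F$ \emph{holds} under $\rho$ if $\den F=R$, that $F$ is \emph{true} in a model if it holds under every environment, and that $F$ is \emph{$\K$-valid} if it is true in every model in the class $\K$.
\end{defn}

In $\CBI$-models all the connectives are definable from $\neg,\wedge,\mtrue,\mneg,*$, and $\den{\neg\mfalse}=\{\infty\}$. We use the abbreviations
\[\Diamond F=\top*(\mtrue\wedge\neg(F\wand\bot)),\qquad \Box F=\neg\Diamond\neg F.\]
In any $\BBI$-model, $\den{\Diamond F}$ is $R$ if $\den F\neq\emptyset$, and is empty otherwise.

\begin{defn}[Four classes of model]\label{def:classes}
The following table names four classes $\K$ of functional $\CBI$-models, and assigns to each a formula $E_\K$ without variables.
\[\begin{array}{lll}
\K&\text{condition}&E_\K\\ \hline
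\mathsf{PF}&\text{none}&\top\\
\mathsf{Tot}&\circ\text{ is total}&\mtrue\to(\neg\mfalse*\top)\\
\mathsf{Ab}\text{ (Abelian groups)}&\infty=e&\mtrue\to\neg\mfalse\\
\mathsf{EA}\text{ (effect algebras)}&\infty\circ x\text{ is defined only for }x=e&(\neg\mfalse*\top)\to\neg\mfalse
\end{array}\]
An \emph{orthoalgebra} is an effect algebra in which $x\circ x$ is defined only for $x=e$.
\end{defn}

The names of the last two classes are justified by~\cite[Props.~5.1 and~5.3]{BC10}. A functional model lies in $\K$ iff $E_\K$ is true in it. For $\mathsf{Ab}$ this is immediate, and for $\mathsf{EA}$ it follows because $\infty\circ x=\infty$ only for $x=e$. The formula $E_{\mathsf{Tot}}$ says that $\infty$ has an inverse. If it does, then so does every $x$, and $x\circ y$ is defined because $y=x^{-1}\circ(x\circ y)$. Conversely, if $z=\infty\circ\infty$ is defined then $\infty\circ(\infty\circ\inv z)=\infty$, so $\infty\circ\inv z=e$.

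\section{$\DL_\K$: a display calculus for functional models}\label{sec:calculus}

The \emph{structures} of $\DL_\CBI$ are given by
\[X::=F\mid\emptyset\mid\sharp X\mid X;X\mid\varnothing\mid\flat X\mid X,X .\]
A structure $X$ has an antecedent reading $\Psi_X$ and a consequent reading $\Upsilon_X$. In $\Psi_X$ the six structural connectives become $\top,\neg,\wedge,\mtrue,\mneg,*$ respectively, and in $\Upsilon_X$ they become $\bot,\neg,\vee,\mfalse,\mneg,\mor$. The two readings are exchanged under $\sharp$ and $\flat$. A \emph{consecution} $X\vdash Y$ is interpreted as $\Psi_X\to\Upsilon_Y$. Each substructure occurrence is an \emph{antecedent part} or a \emph{consequent part} according to the reading it receives, and we call this its \emph{polarity}.

The rules of $\DL_\CBI$ are in~\cite[Figs.~2 and~3]{BC10}. They are identity, cut, the display postulates, a left and a right rule for each connective, associativity and unit laws, and weakening and contraction for the semicolon. We rely on the following facts.

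\begin{theorem}[Brotherston and Calcagno~\cite{BC10}]\label{thm:BC}\leavevmode
\begin{enumerate}
\item In any $\CBI$-model, if the premises of a $\DL_\CBI$ rule hold under $\rho$, then so does its conclusion.
\item Every consecution true in all $\CBI$-models is provable in $\DL_\CBI$.
\item The reversible display postulates can make any antecedent (consequent) part of a consecution its whole left (right) side.
\end{enumerate}
\end{theorem}

To state~\eqref{eq:fun} for structures, we need a structural counterpart of $P\wand C$ on the left of the turnstile.

\begin{defn}[The calculi $\DL_\K$]\label{def:calculus}
We add structures $[P]W$, where $P$ is a propositional variable and $W$ a structure. They may occur only as antecedent parts, in which case $W$ is also an antecedent part, and $\Psi_{[P]W}=P\wand\Psi_W$. The index $P$ counts as an occurrence of a variable but not as a formula occurrence. Structures and consecutions without brackets are \emph{plain}. The calculus $\DL_{\mathsf{PF}}$ is $\DL_\CBI$ with the rules
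\[
\frac{(X;P),(Y;[P]W)\vdash Z}{(X,Y);W\vdash Z}\ \text{(Fun)}
\qquad\qquad
\frac{X\vdash P\qquad W\vdash Z}{X,[P]W\vdash Z}\ \text{(Open)}
\]
where the \emph{eigenvariable} $P$ of (Fun) must not occur in its conclusion. The calculi $\DL_{\mathsf{Tot}}$, $\DL_{\mathsf{Ab}}$ and $\DL_{\mathsf{EA}}$ extend $\DL_{\mathsf{PF}}$ by, respectively,
\[
\frac{\sharp\varnothing,\emptyset\vdash Z}{\varnothing\vdash Z}\qquad\qquad
\frac{\sharp\varnothing\vdash Z}{\varnothing\vdash Z}\qquad\qquad
\frac{\sharp\varnothing\vdash Z}{\sharp\varnothing,\emptyset\vdash Z}.
\]
The calculus $\DL^0_\K$ is the variant that has only plain structures and lacks (Open). In its rule (Fun), the expression $[P]W$ stands for the formula $P\wand\Psi_W$.
\end{defn}

Thus $\DL^0_{\mathsf{PF}}$ is exactly $\DL_\CBI$ plus one rule. It keeps the display property, and the premise of (Fun) is determined by its conclusion up to the choice of $P$. The calculus $\DL_\K$ has a subformula property instead, but parts inside a bracket cannot be displayed until the bracket is opened. Throughout this section $\K$ is one of the four classes of Definition~\ref{def:classes}.

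\begin{theorem}[Cut-elimination]\label{thm:cut}
Every consecution provable in $\DL_\K$ has a cut-free proof in $\DL_\K$.
\end{theorem}

The proof is in Appendix~\ref{app:cut}. Inspecting the rules gives the next statement.

\begin{corollary}[Subformula property]
A plain consecution provable in $\DL_\K$ has a proof in which every formula occurrence is either a propositional variable or a subformula of a formula in that consecution.
\end{corollary}

\begin{lemma}[Folding]\label{lem:fold}
For plain $W$ and $Z$, there are cut-free $\DL_\CBI$ derivations of $\Psi_W\vdash Z$ from $W\vdash Z$, and of $Z\vdash\Upsilon_W$ from $Z\vdash W$.
\end{lemma}
\begin{proof}
We use simultaneous induction on $W$. Display each immediate substructure in turn, replace it by its reading, and undo the display. Then apply the logical rule that replaces the outer structural connective by its reading.
\end{proof}

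\begin{proposition}[Removing brackets]\label{prop:plain}
A plain consecution provable in $\DL_\K$ has a cut-free proof in $\DL^0_\K$.
\end{proposition}
\begin{proof}
Take a cut-free $\DL_\K$ proof and replace each outermost $[P]W$ by $P\wand\Psi_W$. Every inference except (Open) remains an instance of the same rule. From the premises $X\vdash P$ and $W\vdash Z$ of (Open), Lemma~\ref{lem:fold} and the left rule for $\wand$ give $P\wand\Psi_W\vdash\flat X,Z$. The display postulates turn this into $X,(P\wand\Psi_W)\vdash Z$.
\end{proof}

\begin{lemma}[Formula rules]\label{lem:derived}
Rule~\eqref{eq:fun} is derivable in $\DL_\K$, and $\top\vdash E_\K$ is provable.
\end{lemma}
\begin{proof}
By (Open) and the right rule for $\wand$ we have $[P]C\vdash P\wand C$. The right rules for $\wedge$ and $*$ then give $(A;P),(B;[P]C)\vdash(A\wedge P)*(B\wedge(P\wand C))$. Cut this against the premise of~\eqref{eq:fun}, apply (Fun), and fold. For $\K\neq\mathsf{PF}$, the extra rule infers $S_2\vdash Z$ from $S_1\vdash Z$, where $E_\K=\Psi_{S_2}\to\Psi_{S_1}$. Apply it to $S_1\vdash\Psi_{S_1}$ and fold.
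\end{proof}

\begin{example}
Let $L=\neg\mfalse\wand\mtrue$. The formula $\neg(\neg\mfalse\wand\neg\mtrue)\to L$ witnesses the incompleteness of $\DL_\CBI$ in~\cite[Prop.~2.10]{BC10}. Now $(\neg\mfalse\wedge P)*(\neg L\wedge(P\wand\mtrue))$ is unsatisfiable in all $\CBI$-models, since $P\wand\mtrue$ implies $L$ when $\infty\in\den P$. So~\eqref{eq:fun} gives $(\neg\mfalse*\neg L)\wedge\mtrue\vdash\bot$, which rearranges to the required formula.
\end{example}

\begin{proposition}[Soundness]
Every consecution provable in $\DL_\K$ or $\DL^0_\K$ is $\K$-valid.
\end{proposition}
\begin{proof}
Each rule preserves truth in each model in $\K$, and only (Fun) needs comment. Suppose its premise is true and $r\in\den{(\Psi_X*\Psi_Y)\wedge\Psi_W}$. Write $r=x\circ y$ with $x\in\den{\Psi_X}$ and $y\in\den{\Psi_Y}$. Reinterpret $P$ as $\{x\}$, which does not affect the conclusion. Since $r$ is the only composite of $x$ and $y$, we have $y\in\den{P\wand\Psi_W}$. So $r$ satisfies the antecedent of the premise, whence $r\in\den{\Upsilon_Z}$.
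\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let $\K$ be $\mathsf{PF}$, $\mathsf{Tot}$, $\mathsf{Ab}$ or $\mathsf{EA}$. Every $\K$-valid plain consecution has a cut-free proof in both $\DL_\K$ and $\DL^0_\K$. Moreover, an unprovable plain consecution has a countable countermodel in $\K$ that is the product of an orthoalgebra and a model in $\mathsf{Tot}$.
\end{theorem}

\section{Completeness of $\DL_\K$}\label{sec:completeness}

The proof of Theorem~\ref{thm:complete} has three parts. In subsection~\ref{sub:fine} we find a relational countermodel whose definable sets can be shrunk in the way that~\eqref{eq:fun} suggests. In subsection~\ref{sub:nets} we describe a step-by-step method of building orthoalgebras. In subsection~\ref{sub:rep} we use it to turn the relational countermodel into a functional one. Subsection~\ref{sub:bbi} then treats $\BBI$.

\subsection{From consistent formulas to fine algebras}\label{sub:fine}

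\begin{defn}[Fine algebra]
A \emph{set algebra} on a $\CBI$-model is a family $\A\subseteq\mathcal P(R)$ that contains $\{e\}$ and is closed under the Boolean operations, $\circ$ and $\inv$. It is \emph{fine} if, whenever $a,b,c\in\A$ and $a\circ b$ meets $c$, there are $a'\subseteq a$ and $b'\subseteq b$ in $\A$ with $\emptyset\neq a'\circ b'\subseteq c$. An \emph{embedding} of set algebras is an injective Boolean homomorphism preserving $\{e\}$, $\circ$ and $\inv$.
\end{defn}

Set algebras are closed under $\sept$, and embeddings commute with all the $\CBI$ connectives. Call a formula $F$ \emph{consistent} if $F\vdash\bot$ is not provable in $\DL_\K$.

\begin{lemma}[Witnesses]\label{lem:henkin}
If $F_0$ is consistent, there are a $\CBI$-model and an environment such that $\den{F_0}\neq\emptyset$, the formula $E_\K$ holds, and the sets $\den F$ form a fine algebra.
\end{lemma}
\begin{proof}
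By Theorem~\ref{thm:BC}(2) and cut, we may use any $\CBI$-valid implication. The logical rules derive $\Diamond F\vdash\Diamond G$ from $F\vdash G$. Since $G\wedge\Diamond F\to\Diamond(F\wedge\Diamond G)$ and $\Diamond\bot\to\bot$ are valid, it follows that
\begin{equation}\label{eq:swap}
\text{if $F\wedge\Diamond G$ is inconsistent, then so is $G\wedge\Diamond F$.}
\end{equation}
By Lemma~\ref{lem:derived}, $\neg E_\K$ is inconsistent, and hence so is $\Diamond\neg E_\K$. Thus $\Theta_0=F_0\wedge\Box E_\K$ is consistent.

Enumerate all triples of formulas as $(A_n,B_n,C_n)$. Given $\Theta_n$, choose $P_n$ not occurring in $\Theta_n,A_n,B_n,C_n$, and put
\[\alpha_n=(A_n*B_n)\wedge C_n,\qquad \beta_n=(A_n\wedge P_n)*(B_n\wedge(P_n\wand C_n)),\qquad \Theta_{n+1}=\Theta_n\wedge(\Diamond\alpha_n\to\Diamond\beta_n).\]
Suppose $\Theta_{n+1}$ is inconsistent. Then so are $\Theta_n\wedge\neg\Diamond\alpha_n$ and $\Theta_n\wedge\Diamond\beta_n$. From the latter, \eqref{eq:swap} gives $\beta_n\vdash\neg\Diamond\Theta_n$, and rule~\eqref{eq:fun} gives $\alpha_n\vdash\neg\Diamond\Theta_n$. By~\eqref{eq:swap} again, $\Theta_n\wedge\Diamond\alpha_n$ is inconsistent, and therefore so is $\Theta_n$.

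Hence every $\Theta_n$ is consistent, and so satisfiable in a $\CBI$-model by Theorem~\ref{thm:BC}(2). The model axioms and the satisfaction of each formula are first-order conditions. By compactness, some point of some model satisfies all the $\Theta_n$. If $\den{A_n}\circ\den{B_n}$ meets $\den{C_n}$ in this model, then $\den{\beta_n}\neq\emptyset$. So $\den{A_n\wedge P_n}$ and $\den{B_n\wedge(P_n\wand C_n)}$ witness fineness.
\end{proof}

Until the end of subsection~\ref{sub:rep}, let $\A$ be a countable fine algebra on $\langle R,\circ,e,\inv,\infty\rangle$. The empty product of sets is $\{e\}$.

\begin{lemma}[Shrinking]\label{lem:shrink}
Let $a_1,\dots,a_n,c\in\A$ with $n\geq0$. If $a_1\circ\dots\circ a_n$ meets $c$, there are $a_i'\subseteq a_i$ in $\A$ with $\emptyset\neq a_1'\circ\dots\circ a_n'\subseteq c$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. For $n>0$, fineness gives $a'\subseteq a_1\circ\dots\circ a_{n-1}$ and $a_n'\subseteq a_n$ with $\emptyset\neq a'\circ a_n'\subseteq c$. Apply the induction hypothesis to $a_1,\dots,a_{n-1}$ and the nonempty set $a'\cap(a_n'\sept R)$.
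\end{proof}

Let $I=R\sept\{e\}\in\A$ be the set of invertible elements. Let $G$ be the set of $g\in R$ such that $g\circ k=\{e\}$ for some $k$, with both $\{g\}$ and $\{k\}$ in $\A$.

\begin{lemma}[Invertible elements]\label{lem:units}\leavevmode
\begin{enumerate}
\item If $x\circ y$ meets $I$, then $x,y\in I$.
\item $G$ is an Abelian group under $\circ$. For $g\in G$, each $g\circ x$ is a singleton $\{gx\}$. The map $a\mapsto ga$ is a Boolean automorphism of $\A$, with $(ga)\circ b=g(a\circ b)$ and $\inv(ga)=g^{-1}(\inv a)$.
\item Every nonempty $a\in\A$ with $a\subseteq I$ meets $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from associativity and commutativity.

For (2), suppose $g\circ k=\{e\}$. Then $k\circ(g\circ x)=\{x\}=g\circ(k\circ x)$ for all $x$, so $g\circ x$ and $k\circ x$ are never empty. If $y\in g\circ x$ then $k\circ y=\{x\}$, whence $g\circ x=g\circ(k\circ y)=\{y\}$. Thus composition with $g$ and composition with $k$ are mutually inverse bijections of $R$. The claims now follow from associativity, the last because $(gx)\circ(g^{-1}\inv x)=x\circ\inv x$ contains $\infty$.

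For (3), the set $a\circ R$ meets $\{e\}$, so $a'\circ b'=\{e\}$ for some $a',b'\in\A$ with $a'\subseteq a$. Choose $g\in a'$ and $k\in b'$ with $g\circ k=\{e\}$. By the previous paragraph, composition with $k$ is a bijection of $R$. It maps $a'$ into $\{e\}$, so $a'=\{g\}$. Symmetrically $b'=\{k\}$, and so $g\in G$.
\end{proof}

\subsection{Nets}\label{sub:nets}

We build an orthoalgebra from formal decompositions of $\infty$, which we call tests. An exchange records that two formal sums are to be equal.

\begin{defn}[Net]
A \emph{net} has a finite set of \emph{tokens}, a family of sets of tokens called \emph{tests}, and a family of \emph{exchanges}. An exchange is an unordered pair of disjoint nonempty sets of tokens, called its \emph{sides}. Subsets of tests are \emph{events}. Nets are generated as follows.
\begin{itemize}
\item The initial net has one token $t$, one test $\{t\}$, and no exchanges.
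\item Given a net and a nonempty event $A$, its \emph{extension at $A$} adds a set $B$ of two fresh tokens, the exchange $\{A,B\}$, and a test $T^+=(T\setminus A)\cup B$ for every old test $T\supseteq A$.
\end{itemize}
If $\{A,B\}$ is an exchange and $A\subseteq X$, we say that $X$ \emph{moves} to $(X\setminus A)\cup B$. Let $\approx$ be the equivalence relation on events generated by moves. We write $X\perp Y$ if $X$ and $Y$ are disjoint and $X\cup Y$ is an event.
\end{defn}

At each test, we designate one side of each exchange as \emph{far} and the other as \emph{near}. In an extension at $A$, the far side of the new exchange is $B$ at old tests and $A$ at new tests. An old exchange keeps its far side at each old test $T$, and has the same far side at $T^+$ as at $T$.

\begin{lemma}[Properties of nets]\label{lem:net}
In every net:
\begin{enumerate}
\item all far sides at a test $T$ are disjoint from $T$;
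\item if a test $T$ moves to $T'$ by an exchange $\varepsilon$, then $T'$ is a test, and every other exchange has the same far side at $T$ and at $T'$;
\item if $X\approx X'$ and $X\perp Y$, then $X'\perp Y$ and $X\cup Y\approx X'\cup Y$;
\item $T\setminus T'\approx T'\setminus T$ for all tests $T,T'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first derive (3) from (1) and (2). Let $T$ be a test containing $X\cup Y$, and let $X$ move to $X'$ by $\{A,B\}$ with $A\subseteq X$. By (1), $A$ is near at $T$, so $B$ is disjoint from $T$. Hence $X'$ is disjoint from $Y$, and $X\cup Y$ moves to $X'\cup Y$, which is an event by (2). Also $X'$ moves back to $X$. Now (3) follows by induction on the number of moves.

We prove (1), (2) and (4) by induction on the net. The initial net is trivial, so consider an extension at $A$ with fresh tokens $B$. Part (1) holds because $B$ is fresh and $A$ is disjoint from every $T^+$.

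For (2), the new exchange only moves $T$ to $T^+$ and back, and these two tests agree on the far sides of old exchanges. Moves of old tests by old exchanges are covered by the induction hypothesis. Finally let $\{A_1,B_1\}$ be an old exchange with $A_1\subseteq T^+$. Then $A_1\subseteq T\setminus A$. So $T$ moves to the old test $T_1=(T\setminus A_1)\cup B_1$, which contains $A$, and $B_1$ is disjoint from $A$ by (1). Thus $T^+$ moves to $T_1^+$. The far side of the new exchange is $A$ at both, and the other far sides agree by the induction hypothesis.

For (4), the case of two old tests is the induction hypothesis. So is the case of two new tests, since $T^+\setminus T'^+=T\setminus T'$. For a new test $T^+$ and an old test $T'$, the induction hypothesis and (3) give
\[
T^+\setminus T'=(T\setminus(A\cup T'))\cup B\;\approx\;(T\setminus T')\cup(A\cap T')\;\approx\;(T'\setminus T)\cup(A\cap T')=T'\setminus T^+ .\qedhere
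\]
\end{proof}

By (3) and (4), any two tests are connected by a sequence of moves through tests.

\begin{lemma}[The orthoalgebra of a chain of nets]\label{lem:ortho}
Take the union of a sequence of nets, each equal to or an extension of its predecessor. Let $O$ be its set of events modulo $\approx$, and put $[X]\circ[Y]=[X\cup Y]$ when $X\perp Y$, leaving $\circ$ undefined otherwise. Then $O$ is an orthoalgebra with unit $[\emptyset]$. Its element $\infty$ is the class of tests, and $\inv[X]=[T\setminus X]$ for any test $T\supseteq X$.
\end{lemma}
\begin{proof}
Parts (2)--(4) of Lemma~\ref{lem:net} pass to the union. By (3) the operation is well defined, and it is then clearly a partial commutative monoid. The tests form one class. Suppose $X\cup Y$ and $X\cup Y'$ are tests, with $Y$ and $Y'$ disjoint from $X$. Then $Y\setminus Y'\approx Y'\setminus Y$ by (4), so $Y\approx Y'$ by (3). Hence duals are unique. If $[X]\circ[X]$ is defined then $X\perp X$ by (3), so $X=\emptyset$. If $\infty\circ[X]$ is defined then $X\perp T$ for a test $T\supseteq X$, so again $X=\emptyset$.
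\end{proof}

\subsection{From fine algebras to functional models}\label{sub:rep}

We now label tokens with sets from $\A$. The two sides of an exchange cannot be expected to have equal products at any finite stage. We keep only one inclusion, directed away from a chosen test, and show that the choice of test can be changed at will.

\begin{defn}[Rooted labelling]
A \emph{labelling} $\lambda$ of a net assigns to each token a subset of $R\setminus I$ that belongs to $\A$. For a set $X$ of tokens, $\lambda(X)$ is the product of their labels. A \emph{refinement} of $\lambda$ is a labelling with pointwise smaller labels. We call $\lambda$ \emph{rooted at} the test $T$ if $\infty\in\lambda(T)$, and $\lambda(A)\subseteq\lambda(B)$ for every exchange with near side $A$ and far side $B$ at $T$.
\end{defn}

\begin{lemma}[Refining and moving the root]\label{lem:root}
Let $\lambda$ be rooted at $T$.
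\begin{enumerate}
\item If $X\subseteq T$ and $c\in\A$ meets $\lambda(X)\cap\inv\lambda(T\setminus X)$, then $\lambda$ has a refinement $\lambda'$ rooted at $T$ with $\lambda'(X)\subseteq c$.
\item For every test $T'$, the labelling $\lambda$ has a refinement rooted at $T'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use Lemma~\ref{lem:shrink} to shrink the labels on $X$ so that $\emptyset\neq\lambda'(X)\subseteq c\cap\inv\lambda(T\setminus X)$. Then $\infty\in\lambda'(T)$. The far sides at $T$ are disjoint from $X$, so their products are unchanged and all the inclusions persist.

(2) It suffices to treat one move, $T'=(T\setminus A)\cup B$. The set $c=\lambda(A)\cap\inv\lambda(T\setminus A)$ is nonempty because $\infty\in\lambda(T)$. It lies in $\lambda(B)$ because $A$ is near at $T$. Shrink the labels on $B$ so that $\emptyset\neq\lambda'(B)\subseteq c$. Then $\infty\in\lambda'(T')$. Also $\lambda'(B)\subseteq\lambda'(A)$, which is the inclusion that $\{A,B\}$ requires at $T'$. Every other exchange has the same far side at $T'$ as at $T$, and this side is disjoint from $B\subseteq T'$. So its inclusion persists.
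\end{proof}

\begin{theorem}[Representation]\label{thm:rep}
Every countable fine algebra embeds in the powerset algebra of a countable model that is the product of an orthoalgebra and a model in $\mathsf{Tot}$.
\end{theorem}
\begin{proof}
Suppose first that $\infty\in I$. Then $I=R$ and $\infty\in G$ by Lemma~\ref{lem:units}, and $G$ is a total model with $\inv g=g^{-1}\infty$. The Boolean homomorphism $h(a)=a\cap G$ is injective by Lemma~\ref{lem:units}(3). It preserves $\{e\}$ and $\inv$, and $h(a)\circ h(b)\subseteq h(a\circ b)$. Conversely, if $g\in h(a\circ b)$, then $a\cap(b\sept\{g\})$ is nonempty and so contains some $k\in G$. Then $k^{-1}g\in h(b)$, so $g\in h(a)\circ h(b)$. Thus $h$ is an embedding, and we take the one-element orthoalgebra as the other factor.

From now on suppose $\infty\notin I$.

\paragraph{\em Construction.}
We build a sequence of nets with rooted labellings $\lambda_n$, in which labels only shrink. We begin with the initial net, labelling its token by $\{\infty\}$. A \emph{task} is a tuple $(T,X,a,b)$, where $T$ is a test, $X\subseteq T$ and $a,b\in\A$. Only countably many tasks ever arise, so we can arrange to handle each of them infinitely often. To handle a task we take the following steps, writing $\lambda$ for the current labelling.
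\begin{enumerate}
\item Move the root to $T$, by Lemma~\ref{lem:root}(2).
\item Refine so that $\lambda(X)\subseteq a$ or $\lambda(X)\subseteq R\setminus a$. Lemma~\ref{lem:root}(1) applies to one of these two sets, because $\lambda(X)\cap\inv\lambda(T\setminus X)\neq\emptyset$.
\item If $\lambda(X)\subseteq a\circ b$ and $a\subseteq I$, refine so that $\lambda(X)\subseteq gb$ for some $g\in a\cap G$. To do so, let $d=\lambda(X)\cap\inv\lambda(T\setminus X)$, a nonempty subset of $a\circ b$. By Lemma~\ref{lem:units}(3), the nonempty set $a\cap(b\sept d)$ contains some $g\in G$. Then $gb$ meets $d$, and Lemma~\ref{lem:root}(1) applies.
\item If $\lambda(X)\subseteq a\circ b$ and $a,b\subseteq R\setminus I$, then $X\neq\emptyset$, since $e\notin a\circ b$. Extend the net at $X$, and label the two fresh tokens by $a$ and $b$. The labelling is still rooted at $T$.
\end{enumerate}
Let $O$ be the orthoalgebra of the resulting chain. For an event $X$ put
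\[U(X)=\{a\in\A\mid\lambda_n(X)\subseteq a\text{ for some }n\}.\]
Each test $T$ is the root infinitely often, so $\infty\in\lambda_n(T)$ at every stage at which $T$ exists. Hence the decreasing sets $\lambda_n(X)$ are nonempty, and step~2 makes $U(X)$ an ultrafilter of $\A$.

Suppose $X\subseteq T$ moves to $X'$. At all late stages rooted at $T$ we have $\lambda_n(X)\subseteq\lambda_n(X')$. So $U(X')\subseteq U(X)$, and the two ultrafilters are equal. Thus $U(X)$ depends only on $[X]$.

Give $G$ the point $\infty=e$, form the product model $O\times G$, and define
\[h(a)=\{([X],g)\mid g^{-1}a\in U(X)\}.\]
This is a Boolean homomorphism. We check that it is an embedding.

\paragraph{\em Unit.}
If $X\neq\emptyset$ then $R\setminus I\in U(X)$ by Lemma~\ref{lem:units}(1), so $\{g^{-1}\}\notin U(X)$ for all $g\in G$. Also $U(\emptyset)$ consists of the sets containing $e$. Hence $h(\{e\})=\{([\emptyset],e)\}$.

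\paragraph{\em Duals.}
Let $X\subseteq T$ and $a\in U(X)$. For every $b\in U(T\setminus X)$ we have $\infty\in a\circ b$, so $b$ meets $\inv a$. Hence $\inv a\in U(T\setminus X)$. By symmetry, $a\in U(X)$ iff $\inv a\in U(T\setminus X)$. The dual of $([X],g)$ is $([T\setminus X],g^{-1})$, and $\inv(g^{-1}a)=g(\inv a)$. Therefore $h(\inv a)=\inv h(a)$.

\paragraph{\em Composition.}
If $X\perp Y$ then $\lambda_n(X\cup Y)=\lambda_n(X)\circ\lambda_n(Y)$, which gives $h(a)\circ h(b)\subseteq h(a\circ b)$.

Conversely, let $([X],g)\in h(a\circ b)$. Multiplying $a$ by $g^{-1}$ translates $h(a)$ and $h(a\circ b)$ by $g^{-1}$, so we may assume $g=e$. Thus $a\circ b\in U(X)$. Since $\circ$ distributes over unions and $U(X)$ is an ultrafilter, we may also assume that each of $a,b$ lies within $I$ or within $R\setminus I$. Consider a task $(T,X,a,b)$ handled so late that $\lambda(X)\subseteq a\circ b$.

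If $a\subseteq I$, step~3 gives $k\in a\cap G$ with $kb\in U(X)$. Then $([\emptyset],k)\in h(a)$ and $([X],k^{-1})\in h(b)$, and these compose to $([X],e)$. The case $b\subseteq I$ is symmetric. Otherwise, step~4 gives tokens $y,z$ with $X\approx\{y,z\}$, $a\in U(\{y\})$ and $b\in U(\{z\})$. Again $([X],e)\in h(a)\circ h(b)$.

\paragraph{\em Injectivity.}
If $a\neq\emptyset$ then $\{\infty\}\subseteq a\circ R$. So $h(a)\circ h(R)$ contains the nonempty set $h(\{\infty\})=\inv h(\{e\})$, and $h(a)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Suppose that the plain consecution $X\vdash Y$ is not provable in $\DL_\K$. Since $X\vdash\Psi_X$ and $\Upsilon_Y\vdash Y$ are provable, $F_0=\Psi_X\wedge\neg\Upsilon_Y$ is consistent. Take the fine algebra given by Lemma~\ref{lem:henkin} and the embedding $h$ given by Theorem~\ref{thm:rep}. Under the environment $P\mapsto h(\den P)$, each formula $F$ denotes $h(\den F)$. So $F_0$ is satisfied, and the variable-free formula $E_\K$ is true. The product model is therefore a countermodel in $\K$. Cut-free provability of the valid consecutions now follows from Theorem~\ref{thm:cut} and Proposition~\ref{prop:plain}.
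\end{proof}

For $\K=\mathsf{EA}$ the group factor must be trivial. So effect algebras and orthoalgebras validate the same $\CBI$-formulas.

\subsection{Boolean BI over separation algebras}\label{sub:bbi}

A \emph{separation algebra} is a cancellative functional $\BBI$-model~\cite{COY07}. Let $\mathrm H$ be the usual Hilbert system for $\BBI$. It consists of classical logic, the commutative monoid axioms for $*$ and $\mtrue$, monotonicity of $*$, and the two residuation rules for $\wand$. It is sound and complete for $\BBI$-models~\cite{GL06}. Consider the rule
\[
\frac{\big(((A\wedge P)*(P\wand C))\wedge\neg(P*\neg B)\big)\to Z}{((A*B)\wedge C)\to Z}\ \text{(Sep)}\qquad\text{($P$ not in the conclusion).}
\]

\begin{theorem}[Completeness for $\BBI$]\label{thm:bbi}
A $\BBI$-formula is provable in $\mathrm H+\mathrm{(Sep)}$ iff it is true in all separation algebras.
\end{theorem}
\begin{proof}
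For soundness, let $r=x\circ y$, where $x,y,r$ satisfy $A,B,C$ respectively, and interpret $P$ as $\{x\}$. Then $y$ satisfies $P\wand C$ by functionality, and $r$ satisfies $\neg(P*\neg B)$ by cancellativity.

For completeness, let $F_0$ be consistent with $\mathrm H+\mathrm{(Sep)}$. Repeat the proof of Lemma~\ref{lem:henkin} with $\Theta_0=F_0$, taking for $\beta_n$ the antecedent of the premise of (Sep). This gives a $\BBI$-model with $\den{F_0}\neq\emptyset$, whose family $\A$ of definable sets has the following property. If $a\circ b$ meets $c$, there are $p\in\A$, $x\in a\cap p$, $y\in R$ and $z\in x\circ y$ with $p\circ y\subseteq c$ and $z\notin p\circ(R\setminus b)$. Then $y\in b$ and $z\in c$. So the definable sets $a'=a\cap p$, $b'=\{w\in b\mid p\circ w\subseteq c\}$ and $c'=c\setminus(p\circ(R\setminus b))$ satisfy
\begin{equation}\label{eq:both}
\emptyset\neq a'\circ b'\subseteq c\qquad\text{and}\qquad\emptyset\neq a'\sept c'\subseteq b .
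\end{equation}

By~\cite[Prop.~5.13]{BC10}, the model extends to a $\CBI$-model on $R\cup\overline R$, where $\overline R$ is a disjoint copy of $R$ and $\inv$ exchanges the two copies. For $a,c\subseteq R$, this model has $a\circ\overline c=\overline{a\sept c}$ and $\overline a\circ\overline c=\emptyset$. So the sets $a\cup\overline b$ with $a,b\in\A$ form a countable set algebra. To check that it is fine, we may assume that each of the three given sets lies in one copy of $R$. Up to symmetry, either $a\circ b$ meets $c$ or $a\circ\overline c$ meets $\overline b$, with $a,b,c\in\A$. These two conditions are equivalent, and the two halves of~\eqref{eq:both} provide the respective witnesses.

Let $h$ be the embedding given by Theorem~\ref{thm:rep}, and put $S=h(R)$. This set contains the unit and $S\circ S=S$, so $S$ is a separation algebra. For $a,c\in\A$ we have $h(a)\sept h(c)=h(a\sept c)\subseteq S$, so this set is the same whether it is computed in $S$ or in the whole model. Hence $h:\A\to\mathcal P(S)$ commutes with the $\BBI$ connectives, and $F_0$ is satisfiable in $S$.
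\end{proof}

Larchey-Wendling and Galmiche~\cite{LG14} proved that separation algebras and arbitrary partial commutative monoids validate the same $\BBI$-formulas. So Theorem~\ref{thm:bbi} also axiomatises the latter class.

\section{Limits of axioms and structural rules}\label{sec:limits}

Let $\Z$ be the additive group of integers, with $\infty=0$. Let $\II$ be the effect algebra of rationals in $[0,1]$ under addition, with $\infty=1$. Each of our four classes contains one of these models.

A \emph{schematic rule} has finitely many premises, possibly none, and may be used in all its substitution instances. A formula is \emph{canonical} if its validity passes from any Boolean algebra with operators for the logic to the ultrafilter frame of that algebra. All Sahlqvist formulas are canonical. A \emph{proper structural rule} is one built from structure variables and the structural connectives of $\DL_\CBI$, in which each variable has a single polarity and occurs at most once in the conclusion. The last two requirements are Belnap's conditions C4 and C3~\cite{Bel82}.

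\begin{theorem}[Optimality]\label{thm:limits}
Let $\K$ be any class of functional $\CBI$-models containing $\Z$ or $\II$.
\begin{enumerate}
\item No system of schematic rules, each using at most some fixed number of variables, proves exactly the $\K$-valid formulas. In particular, no finite system does.
\item If $\DL_\CBI$ extended by a set $\Delta$ of axiom schemata proves exactly the $\K$-valid formulas, then $\Delta$ contains infinitely many non-canonical formulas.
\item No extension of $\DL_\CBI$ by a set of proper structural rules proves exactly the $\K$-valid consecutions.
\end{enumerate}
Parts (1) and (2) also hold for $\BBI$, with $\mathrm H$ in place of $\DL_\CBI$, for any class of functional $\BBI$-models containing $\Z$ or $\II$.
\end{theorem}

Fix $M\in\K$ equal to $\Z$ or $\II$. We build relational models from graphs, adapting the relation algebras of Hodkinson and Venema~\cite{HV05}. Graphs are nonempty, undirected and loop-free, and $\chi$ denotes chromatic number.

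\begin{defn}[The model $N(\Gamma)$]
Given a graph $\Gamma$, let $V=\Gamma\times\{0,1,2\}$. We call $j$ the \emph{layer} of $(u,j)$. Two elements $(u,i),(v,j)$ of $V$ are \emph{adjacent} if $i\neq j$ or $uv$ is an edge. The model $N(\Gamma)$ has carrier $V\cup\{e,\infty\}$, where $e=\infty$ iff $M=\Z$. Its unit is $e$, and $\inv$ fixes $V$ pointwise and exchanges $e$ with $\infty$. For $a,b\in V$,
\[a\circ b=\{c\in V\mid\text{two of }a,b,c\text{ are adjacent}\}\cup\{\infty\mid a=b\}.\]
If $M=\II$, then $\infty\circ x=x\circ\infty=\emptyset$ for $x\neq e$.
\end{defn}

This is a $\CBI$-model, and only associativity needs checking. Let $a,b,c\in V$. Any element in a layer different from those of $a$ and $c$ witnesses that $(a\circ b)\circ c\supseteq V$. The only other possible member of $(a\circ b)\circ c$ is $\infty$, and it is present iff two of $a,b,c$ are adjacent. This description is symmetric in $a,b,c$. Triples involving $e$ are trivial, and all remaining triples have empty product under either bracketing.

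\begin{lemma}[Ramsey formulas]\label{lem:ramsey}
For each $k$ there are a number $n(k)$ and a $\BBI$-formula $\Ram_k$ that is true in all functional $\BBI$-models, but is not true in $N(\Gamma)$ when $3\chi(\Gamma)\leq k$ and $|\Gamma|\geq n(k)$.
\end{lemma}
\begin{proof}
By Ramsey's theorem, choose $n=n(k)$ so that every colouring of the pairs from $\{1,\dots,n\}$ with $k+1$ colours has a monochromatic triple. Put $D_1=Q_1$ and $D_{i+1}=Q_{i+1}\wedge\neg Q_1\wedge\dots\wedge\neg Q_i\wedge(D_i*\top)$. Let $\Ram_k$ be the negation of
\[D_n\;\wedge\;\Box(\mtrue\vee P_0\vee\dots\vee P_k)\;\wedge\;\bigwedge_{m=0}^{k}\Box\neg(P_m\wedge(P_m*P_m)).\]
Suppose this conjunction is satisfied in a functional model. Then there are distinct $x_1,\dots,x_n$ with $x_{i+1}=x_i\circ d_i$ for some $d_i$. For $i<j$, the product $d_{ij}=d_i\circ\dots\circ d_{j-1}$ is defined and differs from $e$, so it satisfies some $P_m$. Colour $\{i,j\}$ by such an $m$. For a monochromatic triple $i<j<l$, the equation $d_{ij}\circ d_{jl}=d_{il}$ contradicts the last conjunct.

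In $N(\Gamma)$, interpret $P_1,\dots,P_k$ by independent sets covering $V$, and $P_0$ by $\{\infty\}\setminus\{e\}$. Interpret the $Q_i$ by distinct singletons from $V$. Since $a\circ V\supseteq V$ for all $a\in V$, the conjunction is satisfied.
\end{proof}

In the next lemma, formulas are written with $\neg,\wedge,\mtrue,\mneg,*$ only.

\begin{lemma}[Transfer]\label{lem:transfer}
Suppose $F$ does not hold in $N(\Gamma)$ under $\rho$. Suppose also that $\Gamma$ has an edge $uv$ such that, for each $j$, the elements $(u,j)$ and $(v,j)$ satisfy the same subformulas of $F$. Then $F$ is not true in $M$.
\end{lemma}
\begin{proof}
Say that two elements of $V$ have the same \emph{type} if they lie in the same layer and satisfy the same subformulas of $F$. Let $\tau_j$ be the type of $(u,j)$. A triple of types is \emph{allowed} if it has representatives of which two are adjacent. A triple is allowed if two of its entries lie in different layers. It is also allowed if two of its entries are among $\tau_0,\tau_1,\tau_2$, by our assumption on $uv$.

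In $M$ we use ordinary arithmetic and write $x'=\infty-x$. Call $x\in M$ \emph{proper} if $x\neq0,\infty$. A \emph{triangle} is a triple of proper elements with sum $\infty$. We construct a map $f$ from proper elements to types such that:
\begin{enumerate}
\item[(a)] $f(x')=f(x)$;
\item[(b)] $f$ sends triangles to allowed triples;
\item[(c)] if $(f(x),\sigma_1,\sigma_2)$ is allowed, then $x=y+z$ for some proper $y,z$ with $f(y)=\sigma_1$ and $f(z)=\sigma_2$.
\end{enumerate}
At each stage we have finite sets $S\subseteq D$ of proper elements, both closed under $'$, and $f$ is defined on $D$ and satisfies (a) and (b) there. We maintain two further conditions: $f(D\setminus S)\subseteq\{\tau_0,\tau_1,\tau_2\}$, and every triangle with two entries in $S$ lies in $D$. By the first, (b) is automatic for triangles with at most one entry in $S$. So we can add any proper $x\notin D$ to $D$, together with $x'$, giving both the type $\tau_0$.

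To meet an instance of (c) with $x\in D$, let $y$ range over the infinitely many proper elements for which $z=x-y$ is proper. Put $J=\{y,y',z,z'\}$. As functions of $y$, the elements $y,z'$ have slope $1$ and the elements $y',z$ have slope $-1$. For all but finitely many $y$, the set $J$ is disjoint from $D$ and $\{y,y'\}\cap\{z,z'\}=\emptyset$. Here we use $x\neq\infty$.

Now consider triples from $D\cup J$ with an entry in $J$. If the total slope of such a triple is nonzero, it is a triangle for at most one value of $y$. If the total slope is zero, then up to order it is $(y,y',d)$, $(z,z',d)$, $(y,z,d)$ or $(y',z',d)$ with $d\in D$. The first two are not triangles, since $d\neq0$. The third is a triangle only if $d=x'$. The fourth is a triangle only if $d=x-\infty$, which means that $M=\Z$ and $d=x$. Choose $y$ outside the finitely many exceptions, and give $y,y'$ the type $\sigma_1$ and $z,z'$ the type $\sigma_2$. Then (b) holds on $D\cup J$.

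Choose a layer $j$ different from those of $\sigma_1$ and $\sigma_2$. Finitely many $w\notin D\cup J$ form a triangle with two entries from $S\cup J$. Give each such $w$, and $w'$, the type $\tau_j$. Consider a triangle containing one of these elements and having two entries in $S\cup J$. Those two entries are not both in $S$, since the triangle does not lie in $D$. So one of them is in $J$, its type is not in layer $j$, and (b) holds. Add $J$ to $S$, and add all newly typed elements to $D$. Both further conditions are restored. There are countably many requirements, so we can meet them all and obtain $f$.

By (c), $f$ is onto the set of types. Extend it by $f(0)=e$ and $f(\infty)=\infty$, regarding $e$ and $\infty$ as types of their own. Interpret each variable $P$ of $F$ in $M$ by $\{x\mid f(x)\text{ satisfies }P\}$. We claim that $x$ and $f(x)$ satisfy the same subformulas of $F$, which proves the lemma. We use induction on the subformula. The case of $\mneg$ follows from (a), and the only other nontrivial case is $F_1*F_2$. Decompositions with a unit factor correspond directly in the two models. The other decompositions of $\infty$ are $y+y'$ in $M$ and $a\circ a$ in $N(\Gamma)$, and these correspond by (a) and surjectivity. Finally let $x$ be proper. If $x=y+z$ with $y,z$ proper, then $(y,z,x')$ is a triangle, so by (b) some element of type $f(x)$ is a composite of elements of types $f(y)$ and $f(z)$. The converse is given by (c).
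\end{proof}

\begin{corollary}\label{cor:large}
For each $\K$-valid $F$ there is a $k$ such that $F$ is true in $N(\Gamma)$ whenever $\chi(\Gamma)\geq k$.
\end{corollary}
\begin{proof}
Let $F$ have $s$ subformulas. Any environment divides $\Gamma$ into at most $8^s$ classes, according to the subformulas satisfied in the three layers. If $\chi(\Gamma)>8^s$, one class contains an edge, and Lemma~\ref{lem:transfer} applies.
\end{proof}

The next lemma is a standard device for logics with a universal modality (cf.~\cite{Bur92}).

\begin{lemma}[Rules as axioms]\label{lem:rules}
Suppose that all instances of the schematic rule $F_1,\dots,F_n/F_0$ preserve $\K$-validity, and that some instance has $\K$-valid premises. Then $\Box B\to F_0$ is $\K$-valid, where $B=F_1\wedge\dots\wedge F_n$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a substitution with $\sigma B$ valid, and put $\theta P=(\Box B\wedge P)\vee(\neg\Box B\wedge\sigma P)$. Under an environment in which $B$ holds, $\theta F$ and $F$ have the same denotation for every $F$. Under any other environment, $\theta F$ and $\sigma F$ do. So $\theta B$ is valid, and hence so is $\theta F_0$. Therefore $F_0$ holds whenever $B$ does.
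\end{proof}

We call $\Box B\to F_0$ the \emph{axiom of} the rule. If it is true in a model, then all instances of the rule preserve truth in that model.

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
(1) Suppose such a system exists, with at most $m$ variables in each rule. Discard any rule that occurs in no proof. Since the system is sound and complete, Lemma~\ref{lem:rules} shows that the axioms of the remaining rules are $\K$-valid.

Let $\Gamma$ be a clique of size $8^m+1$ together with infinitely many isolated vertices. Given an environment and $m$ variables, some two vertices of the clique agree on those variables in all three layers. Swapping them is an automorphism of $N(\Gamma)$ that preserves the interpretation of those variables. So by Lemma~\ref{lem:transfer}, every $\K$-valid formula in at most $m$ variables is true in $N(\Gamma)$. Hence all theorems of the system are true in $N(\Gamma)$. This contradicts Lemma~\ref{lem:ramsey}.

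\medskip
(2) Suppose that $\Delta$ has only finitely many non-canonical members. By Corollary~\ref{cor:large}, choose $\ell\geq2$ so that these are true in $N(\Gamma)$ whenever $\chi(\Gamma)\geq\ell$. A proof of $\Ram_{3\ell}$ uses only a finite set $\Delta_0$ of the canonical members. Choose $k\geq2$ so that $\Delta_0$ is true in $N(\Gamma)$ whenever $\chi(\Gamma)\geq k$.

We need an inverse system of graphs of the kind introduced in~\cite{HV05}, and we include a short construction. Let $\Gamma_0$ be a $k$-clique. Given $\Gamma_i$, Erd\H os's theorem~\cite{Erd59} provides a finite graph $L_i$ with no isolated vertices, no cycles of length at most $i$, and $\chi(L_i)>k^{|\Gamma_i|}$. Let $\Gamma_{i+1}=\Gamma_i\times L_i$, where two pairs are adjacent iff they are adjacent in both coordinates.

Then $\chi(\Gamma_i)\geq k$ for all $i$, by the usual exponential graph argument~\cite{ES85}. Indeed, a proper $(k-1)$-colouring $c$ of $\Gamma_{i+1}$ has $c(\cdot,y)=c(\cdot,y')$ for some edge $yy'$ of $L_i$, and this function properly colours $\Gamma_i$. The inverse limit of the $\Gamma_i$ along the projections has no odd cycle, because it maps homomorphically to every $L_i$. So it is $2$-colourable. Now add to every $\Gamma_i$ a disjoint $\ell$-clique and $n(3\ell)$ isolated vertices, on which the projections act as the identity. The inverse limit $\Gamma_\omega$ then has $\chi(\Gamma_\omega)=\ell$.

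Each projection is surjective and preserves edges, and every neighbour of the image of a vertex is the image of one of its neighbours. It induces a surjection $\pi:N(\Gamma_{i+1})\to N(\Gamma_i)$, and adjacency in $V$ has the same properties. Hence $c\in a\circ b$ implies $\pi c\in\pi a\circ\pi b$. Conversely, if $\pi c\in a\circ b$, then $c\in\hat a\circ\hat b$ for some preimages $\hat a,\hat b$ of $a,b$: when all three lie in $V$, lift the adjacent pair first, and the other cases follow from surjectivity. Thus $\pi^{-1}$ embeds the powerset algebra of $N(\Gamma_i)$ in that of $N(\Gamma_{i+1})$.

The direct limit of these finite algebras validates $\Delta_0$. Its ultrafilters are the coherent sequences of points, that is, the points of $N(\Gamma_\omega)$. In its ultrafilter frame, $c\in a\circ b$ iff $c_i\in a_i\circ b_i$ for all $i$. For $a,b,c\in V$, this means that one of the three pairs is adjacent for infinitely many $i$, and hence for all $i$. The cases involving $e$ or $\infty$ are immediate, so the ultrafilter frame is $N(\Gamma_\omega)$.

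By canonicity, $\Delta_0$ is true in $N(\Gamma_\omega)$. So are the non-canonical axioms, by the choice of $\ell$. Hence $\Ram_{3\ell}$ is true there, contradicting Lemma~\ref{lem:ramsey}.

\medskip
(3) Suppose such an extension exists, and consider an added rule that occurs in some proof. Read its structure variables as propositional variables and its consecutions as formulas. This gives a schematic rule $F_1,\dots,F_n/F_0$. Since each variable has a single polarity, the instances of this rule are exactly the readings of the instances of the structural rule. By Lemma~\ref{lem:rules}, its axiom $F$ is $\K$-valid.

Let $\Gamma$ consist of infinitely many disjoint edges. We claim that $F$ is true in $N(\Gamma)$. Write $\inv A$ for $\neg\mneg A$, which denotes $\inv\den A$. To each antecedent variable $P$ associate the literal $P$, and to each consequent variable the literal $\neg P$. A simultaneous induction on structures shows that $\Psi_X$ and $\neg\Upsilon_X$ can be written using only $\wedge,*,\inv$, the constants $\top,\mtrue,\neg\mfalse$, and one literal for each variable occurrence. For example, $\Psi_{\flat X}$ is equivalent to $\inv\neg\Upsilon_X$, and $\neg\Upsilon_{X,Y}$ is equivalent to $\inv(\inv\neg\Upsilon_X*\inv\neg\Upsilon_Y)$. So each $\neg F_i$ has this form, and in $\neg F_0$ no literal is repeated.

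Suppose that $F_1,\dots,F_n$ hold under some environment but $F_0$ does not. Since no literal is repeated in $\neg F_0$, we can shrink the denotation of every literal to at most one point while keeping $\neg F_0$ satisfied. By monotonicity, $F_1,\dots,F_n$ still hold. Each variable of $F$ now denotes a finite or cofinite set. So swapping the ends of a suitable edge of $\Gamma$ is an automorphism that preserves the interpretation of these variables. Lemma~\ref{lem:transfer} now contradicts the $\K$-validity of $F$, which proves the claim.

Thus all provable consecutions are true in $N(\Gamma)$. But $\emptyset\vdash\Ram_6$ is $\K$-valid and is not true there.

\medskip
The proofs of (1) and (2) apply unchanged to $\BBI$, because $\Box$ and $\Ram_k$ belong to its language and $N(\Gamma)$ is a $\BBI$-model.
\end{proof}

\section{Related and future work}\label{sec:related}

\paragraph{\em Bunched logics:}
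The closest earlier completeness results for functional models all refer to individual resources. They include Larchey-Wendling's labelled tableaux~\cite{Lar16}, the labelled sequent calculi of H\'ou, Clouston, Gor\'e and Tiu~\cite{HCGT18}, the modular tableaux of Docherty and Pym~\cite{DP18,Doc19}, and the hybrid logic of Brotherston and Villard~\cite{BV14}. The last of these papers shows that partial functionality is not definable in $\BBI$. In~\cite{HCGT18} this is taken to exclude any Hilbert calculus for separation algebras in the language of $\BBI$. However, a class may be undefinable and still have a finitely axiomatisable logic, as the irreflexive Kripke frames show. Theorem~\ref{thm:limits}(1) proves the impossibility for finite schematic calculi, and Theorem~\ref{thm:bbi} shows that it disappears once an eigenvariable condition is permitted.

\paragraph{\em Modal and algebraic logic:}
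Rules with fresh variables go back to Gabbay~\cite{Gab81}. Venema~\cite{Ven93} developed them using the difference modality, which can express that a variable names a single point. In an Abelian group that modality is $F*\neg\mtrue$. Accordingly, the first case of Theorem~\ref{thm:rep} is close to his work and to J\'onsson and Tarski's representation of relation algebras with functional atoms~\cite{JT52}. In the general case fineness supplies singletons only for invertible elements, and rooted labellings take the place of names. Step-by-step representations are standard~\cite{HH02}, and games give infinite axiomatisations of classes of complex algebras~\cite{HMV01}. Building orthoalgebras from tests and events is an idea from the Foulis--Randall school~\cite{FGR92}.

The negative results descend from theorems on representable relation algebras. Monk~\cite{Mon64} excluded finite axiomatisations, J\'onsson~\cite{Jon91} those with boundedly many variables, and Hodkinson and Venema~\cite{HV05} canonical ones. Jipsen~\cite{Jip04} proved a non-finite basis theorem for complex algebras of semigroups. For classes containing the Abelian groups, part (1) of Theorem~\ref{thm:limits} is close to this earlier work. The layered graphs and the inverse limit argument are taken from~\cite{HV05}. What we add is Lemma~\ref{lem:transfer}, which carries them over to the fixed models $\Z$ and $\II$, and hence to effect algebras and separation algebras.

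\paragraph{\em Display logic:}
The reach of proper structural rules was characterised by Kracht~\cite{Kra96} for tense logics and, more generally, by Greco et al.~\cite{GMPTZ18}. The inception calculi of De Domenico, Greco and Palmigiano~\cite{DGP26} go further and capture inductive axioms. Such axioms are canonical, so by Theorem~\ref{thm:limits}(2) no set of them axiomatises the logics considered here.

\paragraph{\em Open problems:}
We have not treated concrete heap models, or conditions such as cross-split. It would be interesting to know which first-order conditions on models can be captured by finitely many rules like (Fun). We also do not know whether one can decide if a given finite $\CBI$-model validates all $\mathsf{PF}$-valid formulas.

\appendix
\section{Cut-elimination for $\DL_\K$ (Theorem~\ref{thm:cut})}\label{app:cut}

We follow Belnap's argument~\cite{Bel82}, giving the details because of the brackets and the eigenvariable. We count each display postulate as a separate rule. A formula occurrence in an inference is \emph{parametric} if it lies within the instance of a structure variable. The rules other than cut have the following properties.
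\begin{enumerate}
\item[(i)] Each structure variable occurs once in the conclusion and has a single polarity throughout the rule. It may be instantiated by any structure that is well formed at that polarity, subject only to the eigenvariable condition.
\item[(ii)] A non-parametric formula occurrence in a conclusion is an entire side of that conclusion. We call it \emph{principal}.
\item[(iii)] Suppose $F$ is principal in inferences concluding $X\vdash F$ and $F\vdash Y$. Then $X\vdash Y$ is an identity axiom, or it follows from their premises by display postulates and cuts on proper subformulas of $F$.
\end{enumerate}
For the rules of $\DL_\CBI$ these are verified in~\cite[App.~A]{BC10}, and the derivations in (iii) are schematic in the structure variables. The rules of Definition~\ref{def:calculus} satisfy (i) by inspection. They have no principal formulas, so (ii) and (iii) are unaffected. Below, ``provable'' means provable without cut.

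\begin{lemma}[Substitution]\label{lem:subst}
Suppose that $X\vdash V$ is provable whenever $F\vdash V$ has a proof ending with this $F$ principal. Then replacing any antecedent occurrences of $F$ by $X$ in a provable consecution yields a provable consecution. The dual statement holds for consequent occurrences.
\end{lemma}
\begin{proof}
We use induction on the height of the proof. If the last rule is (Fun), first rename its eigenvariable, throughout the proof of the premise, to a new variable not occurring in $X$. This does not change the height or the conclusion.

Each chosen occurrence that is parametric in the last inference corresponds to some antecedent occurrences in the premises. Replace these by the induction hypothesis, and reapply the rule using (i). If no chosen occurrence is principal, we are done. Otherwise, by (ii), we have a proof of some $F\vdash V$ ending with $F$ principal, in which all the other replacements have been made. The assumption gives $X\vdash V$. The dual statement is proved in the same way.
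\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
We show by induction on $F$ that if $X\vdash F$ and $F\vdash Y$ are provable, then so is $X\vdash Y$. Let $X'\vdash F$ be any consecution with a proof ending with $F$ principal. By (iii) and the induction hypothesis, $X'$ satisfies the assumption of Lemma~\ref{lem:subst}. Applying the lemma to $F\vdash Y$ shows that $X'\vdash Y$ is provable. Since $X'$ was arbitrary, $Y$ satisfies the assumption of the dual statement. Applying that statement to $X\vdash F$ gives $X\vdash Y$. Cuts can therefore be removed one at a time, starting with the topmost.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bel82} N.~D. Belnap. Display logic. \emph{J. Philosophical Logic} 11, 1982.
\bibitem{BC10} J.~Brotherston and C.~Calcagno. Classical BI: its semantics and proof theory. \emph{Logical Methods in Computer Science} 6(3:3), 2010.
\bibitem{BV14} J.~Brotherston and J.~Villard. Parametric completeness for separation theories. \emph{POPL}, 2014.
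\bibitem{Bur92} S.~Burris. Discriminator varieties and symbolic computation. \emph{J. Symbolic Computation} 13, 1992.
\bibitem{COY07} C.~Calcagno, P.~O'Hearn and H.~Yang. Local action and abstract separation logic. \emph{LICS}, 2007.
\bibitem{DGP26} A.~De Domenico, G.~Greco and A.~Palmigiano. Inception display calculi. arXiv:2605.17175, 2026.
\bibitem{Doc19} S.~Docherty. \emph{Bunched Logics: A Uniform Approach}. PhD thesis, University College London, 2019.
\bibitem{DP18} S.~Docherty and D.~Pym. Modular tableaux calculi for separation theories. \emph{FoSSaCS}, 2018.
\bibitem{ES85} M.~El-Zahar and N.~Sauer. The chromatic number of the product of two 4-chromatic graphs is 4. \emph{Combinatorica} 5, 1985.
\bibitem{Erd59} P.~Erd\H os. Graph theory and probability. \emph{Canadian J. Mathematics} 11, 1959.
\bibitem{FGR92} D.~Foulis, R.~Greechie and G.~R\"uttimann. Filters and supports in orthoalgebras. \emph{Int. J. Theoretical Physics} 31, 1992.
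\bibitem{Gab81} D.~Gabbay. An irreflexivity lemma with applications to axiomatizations of conditions on tense frames. In \emph{Aspects of Philosophical Logic}, Reidel, 1981.
\bibitem{GL06} D.~Galmiche and D.~Larchey-Wendling. Expressivity properties of Boolean BI through relational models. \emph{FSTTCS}, 2006.
\bibitem{GMPTZ18} G.~Greco, M.~Ma, A.~Palmigiano, A.~Tzimoulis and Z.~Zhao. Unified correspondence as a proof-theoretic tool. \emph{J. Logic and Computation} 28, 2018.
\bibitem{HH02} R.~Hirsch and I.~Hodkinson. \emph{Relation Algebras by Games}. North-Holland, 2002.
\bibitem{HMV01} I.~Hodkinson, S.~Mikul\'as and Y.~Venema. Axiomatizing complex algebras by games. \emph{Algebra Universalis} 46, 2001.
\bibitem{HV05} I.~Hodkinson and Y.~Venema. Canonical varieties with no canonical axiomatisation. \emph{Trans. AMS} 357, 2005.
\bibitem{HCGT18} Z.~H\'ou, R.~Clouston, R.~Gor\'e and A.~Tiu. Modular labelled sequent calculi for abstract separation logics. \emph{ACM Trans. Computational Logic} 19, 2018.
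\bibitem{Jip04} P.~Jipsen. A note on complex algebras of semigroups. In \emph{Relational and Kleene-Algebraic Methods in Computer Science}, LNCS 3051, 2004.
\bibitem{Jon91} B.~J\'onsson. The theory of binary relations. In \emph{Algebraic Logic}, North-Holland, 1991.
\bibitem{JT52} B.~J\'onsson and A.~Tarski. Boolean algebras with operators, II. \emph{American J. Mathematics} 74, 1952.
\bibitem{Kra96} M.~Kracht. Power and weakness of the modal display calculus. In \emph{Proof Theory of Modal Logic}, Kluwer, 1996.
\bibitem{Lar16} D.~Larchey-Wendling. The formal strong completeness of partial monoidal Boolean BI. \emph{J. Logic and Computation} 26, 2016.
\bibitem{LG10} D.~Larchey-Wendling and D.~Galmiche. The undecidability of Boolean BI through phase semantics. \emph{LICS}, 2010.
\bibitem{LG14} D.~Larchey-Wendling and D.~Galmiche. Looking at separation algebras with Boolean BI-eyes. \emph{IFIP TCS}, 2014.
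\bibitem{Mon64} J.~D. Monk. On representable relation algebras. \emph{Michigan Mathematical J.} 11, 1964.
\bibitem{OP99} P.~O'Hearn and D.~Pym. The logic of bunched implications. \emph{Bulletin of Symbolic Logic} 5, 1999.
\bibitem{Ven93} Y.~Venema. Derivation rules as anti-axioms in modal logic. \emph{J. Symbolic Logic} 58, 1993.
\end{thebibliography}

\end{document}
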